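# Bott vanishing above the complexity of a torus action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino proved that $H^i(Y,\widetilde\Omega^a_Y\otimes L)=0$ for $i>0$ when $Y$ is a projective toric polyhedron and $L$ is ample. We extend this to torus actions of arbitrary complexity $c$, where the vanishing holds for $i>c$. Over $\mathbb C$ we allow arbitrary singularities and require positivity of $L$ only along orbit closures. The resulting bound is attained on every complete variety with a torus action, for a suitable boundary and power of $L$. In positive characteristic we treat all projective schemes that are étale locally toric polyhedra, in particular all smooth projective varieties.

## 1. Introduction

We work over an algebraically closed field $k$. Schemes are reduced, separated and of finite type, and varieties are irreducible. Throughout, $T$ is a torus. The *complexity* of a $T$-variety $V$ is
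$$c(V)=\dim V-\max_{y\in V}\dim Ty=\operatorname{trdeg}_k k(V)^T .$$

### Known results

The Bott–Danilov–Steenbrink theorem says that $H^i(X,\widetilde\Omega^a_X\otimes L)=0$ for $i>0$ if $X$ is a projective toric variety and $L$ is ample [Da, BTLM, Mu, F1]. A *toric polyhedron* is a closed union of orbits in a toric variety. Fujino [F2, Theorem 1.1] extended the theorem to projective toric polyhedra in every characteristic, using Ishida's sheaves $\widetilde\Omega^a_Y$. Over $\mathbb C$ these are the graded pieces of the Du Bois complex [Is]; see [Am] for a generalization.

The toric theorem has been extended in several other directions.

- Mavlyutov [Ma] treated nef line bundles on complete simplicial toric varieties.
- Wei [W] allowed $\mathbb R$-divisors and certain Hodge modules on smooth toric and semiabelic varieties.
- Kawakami and Totaro [KT, Tot] treated varieties with suitable endomorphisms, and Torres [Tor] treated certain GIT quotients.
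- Brion [B1] proved vanishing for $i>a$ on smooth log homogeneous varieties.

For torus actions of positive complexity, [AIPSV, §9] treats line bundles on complexity-one varieties with a quotient morphism to a curve, and [LS] computes the higher direct images of the structure sheaf of a resolution. For smooth complex projective varieties and ample $L$, the bound $i>c$ can be extracted from the weight estimates in Teleman's quantization theorem [Te, §2], although I have not seen it stated. I know of no earlier theorem of this kind for differential forms on arbitrary singular $T$-varieties, or in positive characteristic and positive complexity.

### New results

Let $Y$ be a $T$-scheme and $Z\subsetneq Y$ a closed $T$-stable subset, possibly empty. Let $c(Y,Z)$ be the largest complexity of an irreducible component of $Y$ not contained in $Z$.

Let $f:Y\to S$ be a proper morphism, not necessarily equivariant, and let $L$ be a line bundle on $Y$. If $W\subset Y$ is a closed subvariety and $L|_W$ is $f$-nef, put
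$$e(W)=\dim W_\eta-\nu(L|_{W_\eta}).$$
Here $W_\eta$ is the generic fibre of $W\to f(W)$ and $\nu$ is the numerical dimension. Thus $e(W)=0$ exactly when $L|_W$ is $f$-big.

Suppose that $L$ is $f$-nef on every orbit closure. For a $T$-stable closed subvariety $V$, put $e_T(V)=e(\overline{Ty})$ for general $y\in V$. The proofs show that this is well defined in each case where we use it. Set
$$\delta(Y,Z,L)=\max\{c(V)+e_T(V)\;:\;V\subset Y\text{ a $T$-stable closed subvariety},\ V\not\subset Z\}.$$
If $L$ is also $f$-big on every orbit closure not contained in $Z$, then $\delta(Y,Z,L)=c(Y,Z)$ by Lemma 2.1. This applies in particular when $L$ is $f$-ample. When no $f$ is mentioned, $S$ is a point.

Over $\mathbb C$, let $\underline\Omega^a_Y$ be the $a$-th Du Bois complex, normalized to be $\Omega^a_Y$ in degree $0$ for smooth $Y$. Put $\underline\Omega^a_{Y,Z}=\operatorname{Cone}(\underline\Omega^a_Y\to\underline\Omega^a_Z)[-1]$.

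**Theorem A.** *Let $k=\mathbb C$. Let $Y$ be any $T$-scheme, $Z$ a closed $T$-stable subset, and $f:Y\to S$ a proper morphism. Let $L$ be a line bundle that is $f$-nef on every orbit closure. Then*
$$R^if_*(\underline\Omega^a_{Y,Z}\otimes L)=0\qquad\text{for all }a\text{ and all }i>\delta(Y,Z,L).$$

Nothing is assumed about the singularities. The bundle $L$ need not be linearizable, and it may be negative on curves that lie in no orbit closure.

Call a pair $(Y,Z)$ *locally polyhedral* if it is étale locally isomorphic to a pair $Y_0\supset Z_0$ of toric polyhedra. The local models need not be compatible with the action of $T$. Examples are smooth varieties with normal crossing divisors, normal crossing schemes, and toroidal varieties. Section 4 extends Ishida's sheaves to coherent sheaves $\widetilde\Omega^a_{Y,Z}$ on such pairs. For a simple normal crossing (snc) divisor $Z$ on a smooth $Y$, they are $\Omega^a_Y(\log Z)(-Z)$.

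**Theorem B.** *Let $\operatorname{char}k=p>0$. Let $Y$ be a projective $T$-scheme and $Z$ a closed $T$-stable subset such that $(Y,Z)$ is locally polyhedral. If $L$ is semiample, then*
$$H^i(Y,\widetilde\Omega^a_{Y,Z}\otimes L)=0\qquad\text{for all }a\text{ and all }i>\delta(\overline{Y\setminus Z},\emptyset,L).$$
*In particular, if $L$ is ample, the groups vanish for $i>c(Y,Z)$.*

Toric polyhedra have complexity zero. Fujino's theorem is therefore the special case of Theorems A and B in which $Y$ is a toric polyhedron, $Z=\emptyset$ and $L$ is ample.

**Corollary 1.1.**

1. *Over $\mathbb C$, if $Y$ is complete and $L$ is ample on each orbit closure, then $\mathbb H^i(Y,\underline\Omega^a_{Y,Z}\otimes L)=0$ for $i>c(Y,Z)$.*
2. *Over $\mathbb C$, every $T$-scheme satisfies $\mathcal H^i(\underline\Omega^a_{Y,Z})=0$ for $i>c(Y,Z)$.*
3. *In any characteristic, let a torus of dimension $r$ act faithfully on a smooth projective variety $X$, preserving an snc divisor $D$. For ample $L$,*
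$$H^i(X,\Omega^a_X(\log D)\otimes L^{-1})=0\qquad\text{for all }a\text{ and all }i<r.$$

*Proof.* For (1) take $S$ to be a point, and for (2) take $f=\mathrm{id}$. Part (3) is Serre dual to the ample case of Theorems A and B, using the Lefschetz principle in characteristic zero. ∎

For toric polyhedra themselves, the bound of Theorem A holds in every characteristic.

**Theorem C.** *Let $k$ have any characteristic. Let $Z\subset Y$ be toric polyhedra in a toric variety $X$, and let $f:X\to S$ be a toric morphism that is proper on $Y$. Let $L$ be an $f$-nef line bundle on $Y$. Then $R^if_*(\widetilde\Omega^a_{Y,Z}\otimes L)=0$ for $i>\max_V e(V)$, where $V$ runs over the orbit closures in $Y$ not contained in $Z$.*

*In particular, if $L$ is $f$-big on these $V$, then $f_*(\widetilde\Omega^a_Y\otimes L)\to f_*(\widetilde\Omega^a_Z\otimes L)$ is surjective for every $a$.*

Theorem C is more elementary than the other two. Its case $Y=X$, $a=0$ contains the extension theorem [F2, Theorem 1.5]. It also shows that [F2, Theorem 5.3] holds in every characteristic, as Fujino expected [F2, Remark 5.4].

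### Sharpness and scope

Proposition 3.3 shows that the degree $c(V)+e_T(V)$ is attained on every complete complex $T$-variety $V$, for a suitable $Z$ and a suitable power of $L$.

The bound is also attained in classical examples with $Z=\emptyset$. The smooth quadric $Q\subset\mathbb P^{2m}$ has complexity $m-1$ under a maximal torus of $SO_{2m+1}$, and $H^{m-1}(Q,\Omega^m_Q(1))\ne0$ by Snow [Sn].

For general singularities one cannot use Kähler or reflexive forms. The cone $Y\subset\mathbb P^3$ over a smooth plane quintic is normal of complexity one, but $H^2(Y,\mathcal O_Y(1))=H^2(Y,\omega_Y)\neq0$. I do not prove the full analogue of Theorem A in positive characteristic.

### Methods

Fujino's proof uses global multiplication maps, which do not exist in general in positive complexity.

For Theorem A we cut $Y$ into trivial families of orbits and compactify each family toroidally over a base of dimension equal to its complexity. Such models are in the spirit of [AH, LS]. The reduction to canonical sheaves of strata parallels [W, §2].

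For Theorem B we show that the splittings of [BTLM, F1, F2] still exist equivariantly on invariant affine open sets. They kill the cohomology supported on the unstable locus, and what remains is computed on a GIT quotient. The use of the Kirwan–Ness stratification and of weights of local cohomology follows [Te, HL].

## 2. Preliminaries

We use the following standard results.

**(S)** A normal $T$-variety is covered by $T$-stable affine open sets. If it is quasi-projective, it embeds equivariantly in a projective space with a diagonal action. Every $T$-variety is the target of an equivariant projective birational morphism from a normal quasi-projective $T$-variety [Su]. Since $\operatorname{Pic}T=0$, every line bundle on a normal $T$-variety is linearizable [B2, §2].

**(DB)** Over $\mathbb C$, closed subsets $Z\subset Z'\subset Y$ give an exact triangle
$$\underline\Omega^a_{Y,Z'}\to\underline\Omega^a_{Y,Z}\to\underline\Omega^a_{Z',Z}\xrightarrow{+1}.$$
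Suppose $g:X\to Y$ is proper and an isomorphism over $Y\setminus Z'$, with $X$ smooth and $D=g^{-1}(Z')_{\rm red}$ an snc divisor. Then
$$\underline\Omega^a_{Y,Z'}\simeq Rg_*\bigl(\Omega^a_X(\log D)(-D)\bigr).$$
See [DB, §4] and [PS, §7.3].

**(KV)** Over $\mathbb C$, let $h:X\to W$ be a projective surjective morphism with $X$ smooth. If $\mathcal L$ is $h$-nef and $h$-big, then $R^jh_*(\omega_X\otimes\mathcal L)=0$ for $j>0$ [KMM, Theorem 1-2-3].

For a nef line bundle $\mathcal L$ on a $d$-dimensional projective variety over a field, $\nu(\mathcal L)$ is the largest $j$ with $\mathcal L^j\cdot H^{d-j}\neq0$, where $H$ is ample. On complete varieties, $\nu$ is unchanged by proper birational pullback.

**Lemma 2.1.** *If $V'$ is a $T$-stable closed subvariety of a $T$-variety $V$, then $c(V')\le c(V)$.*

*Proof.* Finite equivariant surjections preserve complexity. After normalizing, we may therefore assume by (S) that $V=\operatorname{Spec}A$ and $V'=\operatorname{Spec}A/I$. An element of $k(V')^T$ is a quotient of two elements of $A/I$ of the same weight, so it lifts to an invariant element of $\mathcal O_{V,V'}$. Lifts of algebraically independent elements are algebraically independent. ∎

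## 3. Proof of Theorem A

In this section $k=\mathbb C$. The first lemma is a standard consequence of (KV), by a hyperplane argument going back to Kawamata.

**Lemma 3.1.** *Let $h:X\to W$ be a projective surjective morphism from a smooth quasi-projective variety, with generic fibre $X_\eta$. Let $\mathcal L$ be $h$-nef, and put $e=\dim X_\eta-\nu(\mathcal L|_{X_\eta})$. Then $R^jh_*(\omega_X\otimes\mathcal L)=0$ for $j>e$.*

*Proof.* We use induction on $e$. The case $e=0$ is (KV). If $e\geq1$ and $\dim X=1$, the assertion is trivial.

Otherwise let $H$ be a general very ample divisor on $X$. It is smooth and irreducible, and it dominates $W$. Since $\nu(\mathcal L|_{X_\eta})<\dim X_\eta$, the numerical dimension does not change on restriction to $H_\eta$. So the invariant of $H\to W$ is $e-1$. In the sequence
$$0\to\omega_X\otimes\mathcal L\to\omega_X\otimes\mathcal L(H)\to\omega_H\otimes\mathcal L\to0,$$
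the middle term has no higher direct images by (KV). Hence for $j>e$ the sheaf $R^jh_*(\omega_X\otimes\mathcal L)$ is a quotient of $R^{j-1}h_*(\omega_H\otimes\mathcal L)=0$. ∎

The next proposition is the geometric input. Property (d) is what allows us to assume positivity only along orbits.

**Proposition 3.2.** *Let $T$, of dimension $r$, act faithfully on a variety $V$, and let $U_0\subset V$ be a nonempty $T$-stable open set. There exist a smooth projective variety $B$ of dimension $c(V)$ with an snc divisor $\Delta$, a smooth quasi-projective variety $X$ with an snc divisor $D$, and morphisms*
$$V\xleftarrow{\ g\ }X\xrightarrow{\ \pi\ }B$$
*with the following properties.*

- *(a) The map $g$ is projective. It is an isomorphism over a nonempty $T$-stable open set $U\subset U_0$, and $g^{-1}(U)=X\setminus D$.*
- *(b) With $B^\circ=B\setminus\Delta$, there is an equivariant isomorphism $U\simeq T\times B^\circ$ under which $\pi$ is the projection.*
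- *(c) $\Omega^1_X(\log D)\simeq\pi^*G$, where $G=\mathcal O_B^{\oplus r}\oplus\Omega^1_B(\log\Delta)$.*
- *(d) For every closed point $b\in B$, the set $g(\pi^{-1}(b))$ is contained in finitely many orbits.*

*Proof.* **The open set.** By (S), choose an equivariant projective birational morphism $V'\to V$ with $V'$ locally closed in $\mathbb P^N$ and
$$t\cdot[x_0:\dots:x_N]=[\chi_0(t)x_0:\dots:\chi_N(t)x_N].$$
We may assume that $V'$ lies in no coordinate hyperplane. By faithfulness, the characters $\chi_j/\chi_0$ generate the character group of $T$. Suitable Laurent monomials in the $x_j/x_0$ therefore define an equivariant morphism $\tau$ from $V'\cap\{x_0\cdots x_N\neq0\}$ to $T$. This identifies that open set with $T\times\tau^{-1}(1)$.

Choose a smooth dense open set $B^\circ\subset\tau^{-1}(1)$ so small that $U=T\times B^\circ$ lies over the part of $U_0$ where $V'\to V$ is an isomorphism. The inclusion of $U$ in $\mathbb P^N$ is
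$$\gamma(t,b)=[\chi_0(t)s_0(b):\dots:\chi_N(t)s_N(b)],$$
where the $s_j$ are units on $B^\circ$.

**The base.** For each nonempty $J\subset\{0,\dots,N\}$, choose a finite generating set $\mathcal A_J$ of the lattice
$$\Lambda_J=\Bigl\{\alpha\in\mathbb Z^J:\ \sum\alpha_j=0,\ \prod\chi_j^{\alpha_j}=1\Bigr\}.$$
By resolution of singularities, $B^\circ$ has a smooth projective compactification $B$ with snc boundary $\Delta$ on which each of the finitely many functions $s^\alpha=\prod s_j^{\alpha_j}$, for $\alpha\in\bigcup_J\mathcal A_J$, extends to a morphism $B\to\mathbb P^1$.

**The total space.** Let $X_0=(\mathbb P^1)^r\times B$, with snc boundary $D_0=X_0\setminus U$. Its logarithmic cotangent bundle is the pullback of $G$.

The functions $\chi_js_j$ have divisors supported on $D_0$. So the base ideal of $\gamma$ is locally generated by monomials in the equations of the components of $D_0$. Such an ideal is principalized by a sequence of blow-ups along intersections of boundary components [Go]. Under each of these blow-ups the reduced total boundary remains snc, and the logarithmic cotangent bundle pulls back to the logarithmic cotangent bundle.

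We obtain a smooth projective compactification $\overline X$ of $U$ on which $\gamma$ is a morphism, with image $\overline{V'}$. Let $X=\gamma^{-1}(V')$, which is open in $\overline X$. Let $D=X\setminus U$, and let $g$ and $\pi$ be the induced maps. Then $g$ is projective, and (b) and (c) hold.

The inclusion $U\to g^{-1}(U)$ is a section of the separated morphism $g^{-1}(U)\to U$. Its image is thus closed as well as dense. This proves (a).

**The fibres.** Let $z\in\pi^{-1}(b)$, and let $J$ be the set of indices of the nonzero coordinates of $\gamma(z)$. For $\alpha\in\mathcal A_J$, the function $x^\alpha$ is regular and invertible near $\gamma(z)$. The identity $x^\alpha\circ\gamma=s^\alpha\circ\pi$ holds on $U$, so
$$x^\alpha(\gamma(z))=s^\alpha(b).$$
The common kernel of the characters $x^\alpha$, $\alpha\in\mathcal A_J$, on the torus $\mathbb G_m^J/\mathbb G_m$ is the image of $T$. Hence $b$ and $J$ determine the orbit of $\gamma(z)$. There are finitely many $J$, which proves (d). ∎

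*Proof of Theorem A.* We use noetherian induction on $Y$. If $Y=Z$ the complex is zero.

**Step 1: reduction to one family of orbits.** Let $V$ be a component of $Y$ not contained in $Z$. Let $U_0$ be the complement in $V$ of $Z$ and of the other components. Apply Proposition 3.2 to $V$, using the quotient of $T$ that acts faithfully on it. Put $Z'=Y\setminus U$.

Either $Z'=Z$ or $\delta(Z',Z,L)\le\delta(Y,Z,L)$. By induction and (DB), it therefore suffices to prove
$$R^i(f\circ g)_*\bigl(\Omega^a_X(\log D)(-D)\otimes\mathcal L\bigr)=0\qquad\text{for }i>c(V)+e_T(V),\tag{3.1}$$
where $\mathcal L=g^*L$. Property (c) gives $\omega_X(D)\simeq\pi^*\det G$. Hence
$$\Omega^a_X(\log D)(-D)\simeq\omega_X\otimes\pi^*E,\qquad E=\textstyle\bigwedge^aG\otimes(\det G)^{-1}.\tag{3.2}$$

**Step 2: positivity over $B\times S$.** Let $h=(\pi,f\circ g):X\to B\times S$. This morphism is proper because $f\circ g$ is proper, and it is projective because $X$ is quasi-projective.

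Let $C$ be an irreducible curve contracted by $h$. By (d), $g(C)$ lies in an orbit closure, and it is contracted by $f$. So $\mathcal L\cdot C\ge0$. Thus $\mathcal L$ is $h$-nef.

Let $W=h(X)$, and let $e$ be the invariant of Lemma 3.1 for $X\to W$. We claim that $e=e(\overline{Ty})$ for general $y\in V$.

Choose a dense open set $W^\circ\subset W$ over which $h$ is flat, of relative dimension $d$, and an ample divisor $H$ on $X$. The numbers $\mathcal L^j\cdot H^{d-j}$ are the same on the fibres over all points of $W^\circ$, closed or not.

For general $b\in B^\circ$, the fibre $X_b=\pi^{-1}(b)$ is smooth, and the orbit $Ty=X_b\cap U$ is dense in it. Moreover $h(X_b)$ meets $W^\circ$, so its generic point lies in $W^\circ$. The fibre of $h$ over that point is the generic fibre of $X_b\to f(\overline{Ty})$. Since $X_b\to\overline{Ty}$ is proper and birational, the claim follows. In particular $e_T(V)$ is well defined and equals $e$.

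**Step 3: conclusion.** By (3.2), the projection formula and Lemma 3.1,
$$R^jh_*\bigl(\Omega^a_X(\log D)(-D)\otimes\mathcal L\bigr)=0\qquad\text{for }j>e_T(V).\tag{3.3}$$
The projection $B\times S\to S$ is proper with fibres of dimension $c(V)$. The Leray spectral sequence now gives (3.1). ∎

**Proposition 3.3 (sharpness).** *Let $V$ be a complete complex $T$-variety, let $L$ be nef on every orbit closure, and let $m>\dim T$. There is a closed $T$-stable subset $Z\subsetneq V$ such that*
$$\mathbb H^{c(V)+e_T(V)}(V,\underline\Omega^0_{V,Z}\otimes L^m)\ne0.$$

*Proof.* We may assume that the action is faithful. Use the notation above with $S$ a point, and write $c=c(V)$ and $e=e_T(V)$.

A general fibre $X_b$ is a smooth projective toric variety of dimension $r$, and $\mathcal O_X(-D)|_{X_b}\simeq\omega_{X_b}$. The nef bundle $\mathcal L|_{X_b}$ has a lattice polytope $P$ of dimension $r-e$. By the Batyrev–Borisov theorem [CLS, Theorem 9.2.7] and Serre duality, $h^e(X_b,\omega_{X_b}\otimes\mathcal L^m)$ is the number of lattice points in the relative interior of $mP$. This number is positive because $m>\dim P$.

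So $\mathcal G=R^e\pi_*(\mathcal L^m(-D))$ has positive rank. The direct images in higher degrees vanish by (3.3). If $c=0$, take $Z=V\setminus U$.

If $c>0$, choose a general, sufficiently ample divisor $H$ on $B$. Then $\operatorname{Hom}(\mathcal G,\omega_B(H))\neq0$, so $H^c(B,\mathcal G(-H))\neq0$ by Serre duality. By Bertini's theorem, $D+\pi^*H$ is snc. Let $Z$ be the complement of $T\times(B^\circ\setminus H)$ in $V$. By (DB) and the Leray spectral sequence, the group in the statement is
$$H^{c+e}\bigl(X,\mathcal L^m(-D-\pi^*H)\bigr)=H^c(B,\mathcal G(-H))\neq0.\qquad∎$$

Thus, for complete $Y$, the number $\delta(Y,\emptyset,L)$ is exactly the best bound that holds for all $T$-stable closed pairs in $Y$ and all positive powers of $L$.

## 4. Forms on locally polyhedral pairs

We need a definition of Ishida's sheaves that does not depend on charts. We use the extension of $\Omega^a$ from smooth schemes studied in [HKK].

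For $U$ étale over $Y$, let $\widetilde\Omega^a_{Y,Z}(U)$ be the module of families $(\omega_s)$ indexed by the morphisms $s:W\to U$ with $W$ smooth, subject to three conditions:

- $\omega_s\in H^0(W,\Omega^a_W)$;
- $t^*\omega_s=\omega_{s\circ t}$ for every morphism $t:W'\to W$ of smooth schemes;
- $\omega_s=0$ if $s(W)$ lies over $Z$.

This is a sheaf of $\mathcal O$-modules, functorial in the pair. We write $\widetilde\Omega^a_Y$ when $Z=\emptyset$.

A section is determined by its values on the strata of any finite stratification of $U$ into smooth subvarieties. Indeed, if $W$ is smooth and connected, a dense open subset of $W$ maps into a single stratum.

Consider now an affine toric variety $\operatorname{Spec}k[\sigma^\vee\cap M]$. A face $\Gamma$ of $\sigma^\vee$ corresponds to an orbit $O_\Gamma$ with character lattice $M_\Gamma=M\cap\operatorname{span}\Gamma$. Let $\Gamma(m)$ be the smallest face containing $m$. For toric polyhedra $Z\subset Y$ in this variety, put
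$$K^a_{Y,Z}=\bigoplus_{\substack{m\in\sigma^\vee\cap M\\ O_{\Gamma(m)}\subset Y\setminus Z}}k\,x^m\otimes_{\mathbb Z}\textstyle\bigwedge^aM_{\Gamma(m)}.\tag{4.1}$$
Multiplication by $x^u$ sends $x^m\otimes\alpha$ to $x^{u+m}\otimes\alpha$, read as $0$ if $O_{\Gamma(u+m)}\not\subset Y$. For $Z=\emptyset$ this is Ishida's module [F2, §2.1].

**Lemma 4.1.** *For every affine $U$ étale over $Y$, there is a natural isomorphism $\mathcal O(U)\otimes_{\mathcal O(Y)} K^a_{Y,Z}\simeq\widetilde\Omega^a_{Y,Z}(U)$.*

*Proof.* **The map.** Let $u$ be a function on $U$, and let $v_1,\dots,v_a$ be units on $\{u\ne0\}$. We claim that
$$u\,d\log v_1\wedge\dots\wedge d\log v_a$$
defines a section of $\widetilde\Omega^a_Y(U)$. For $s:W\to U$ with $W$ smooth and connected, we take the value $0$ if $s^*u=0$, and the evident rational form otherwise.

In the second case, let $g_1,\dots,g_l$ be the distinct prime factors of $s^*u$ in a local ring of $W$. Each $s^*v_j$ is a unit times a Laurent monomial in the $g_i$. Expanding the wedge product shows that the form is regular. It also shows that, for each $i$, the form can be written as $g_i\eta+dg_i\wedge\eta'$ with $\eta$ and $\eta'$ regular. So it pulls back to zero on any smooth scheme mapping into $\{s^*u=0\}$. This proves compatibility with pullback, and hence the claim.

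If $m_1,\dots,m_a\in M_{\Gamma(m)}$, the $x^{m_j}$ are units on $\{x^m\ne0\}$. Also $x^m$ vanishes on every toric polyhedron not containing $O_{\Gamma(m)}$. We therefore get a module homomorphism by
$$x^m\otimes m_1\wedge\dots\wedge m_a\longmapsto x^m\,d\log x^{m_1}\wedge\dots\wedge d\log x^{m_a}.$$

**Reduction to one orbit.** Let $O\subset Y\setminus Z$ be an orbit that is open in $Y$, and put $Y'=Y\setminus O$. The sequence
$$0\to K^a_{Y,Y'}\to K^a_{Y,Z}\to K^a_{Y',Z}\to0\tag{4.2}$$
is exact, and the corresponding sequence for $\widetilde\Omega^a$ is left exact. By induction on the number of orbits, it suffices to treat the pair $(Y,Y')$.

**The case of one orbit.** Let $V=\overline O$ and $\partial V=V\setminus O$, and let $M_O$ be the character lattice of $O$. Then
$$K^a_{Y,Y'}=I_{\partial V}\otimes\textstyle\bigwedge^aM_O,\tag{4.3}$$
where $I_{\partial V}\subset\mathcal O(V)$ is the ideal of $\partial V$. Restriction to $O\times_YU$ shows that our map is injective.

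For surjectivity, take a toric resolution $\mu:\widetilde V\to V$ with toric boundary $D$. A section $\omega$ of $\widetilde\Omega^a_{Y,Y'}(U)$ gives a form on $\widetilde V\times_YU$ that pulls back to zero on every component of the boundary. That form is therefore a section of
$$\Omega^a_{\widetilde V}(\log D)(-D)=\mathcal O(-D)\otimes\textstyle\bigwedge^aM_O.$$
Since $V$ is normal, $\mu_*\mathcal O(-D)$ is the ideal sheaf of $\partial V$. So some element of $\mathcal O(U)\otimes K^a_{Y,Y'}$ agrees with $\omega$ over $O$. Both vanish over $Y'$, so they are equal. ∎

It follows that $\widetilde\Omega^a_{Y,Z}$ is coherent on every locally polyhedral pair and commutes with étale base change. For an snc pair it is $\Omega^a_Y(\log Z)(-Z)$.

Suppose that $T$ acts on such a pair, and let $U$ be a $T$-stable affine open set. Stratify $U$ into smooth $T$-stable subvarieties. This embeds $\widetilde\Omega^a_{Y,Z}(U)$ as a $T(k)$-stable subspace of a rational $T$-module, so it is graded by the characters of $T$. If such open sets cover $Y$, the sheaf is thus $T$-linearized.

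Now let $\operatorname{char}k=p$, and let $F$ be the absolute Frobenius. We write characters additively. For a graded module $N$, we grade $F_*N$ by giving the weight $m/p$ to elements that have weight $m$ in $N$. This makes $F_*N$ a graded module.

**Lemma 4.2.** *Let $T$ act on a locally polyhedral pair $(Y,Z)$ in characteristic $p$. Let $U=\operatorname{Spec}A$ be a $T$-stable affine open set, and put $N=\widetilde\Omega^a_{Y,Z}(U)$. Then $N$ is a direct summand of $F_*N$ as a graded $A$-module.*

*Proof.* The exterior derivative and the Cartier operator commute with pullback between smooth schemes, so they act on compatible families. Let $\mathcal Z\subset F_*N$ be the $A$-submodule of closed forms, and let $C:\mathcal Z\to N$ be the Cartier operator. It is $A$-linear and commutes with $T(k)$, so it preserves our gradings.

We look for $A$-linear maps
$$\phi:N\to\mathcal Z,\qquad\psi:F_*N\to N,\qquad\text{with }\ C\circ\phi=\mathrm{id},\quad\psi|_{\mathcal Z}=C.\tag{4.4}$$

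On a model (4.1), we use the semilinear form of Fujino's maps. For $\lambda\in k$ and $\alpha\in\bigwedge^aM_{\Gamma(m)}$, put
$$\phi(\lambda x^m\otimes\alpha)=\lambda^px^{pm}\otimes\alpha,\qquad
\psi(\lambda x^m\otimes\alpha)=\begin{cases}\lambda^{1/p}x^{m/p}\otimes\alpha&\text{if }m\in pM,\\0&\text{otherwise.}\end{cases}$$
These are module homomorphisms because $\Gamma(pm)=\Gamma(m)$.

The conditions (4.4) can be checked on each orbit $O_\Gamma$. There they are the usual formulas for the Cartier operator on a torus, since $M_\Gamma\cap pM=pM_\Gamma$ and a closed homogeneous form of weight $m\notin pM_\Gamma$ is exact.

The objects $N$, $F_*N$, $\mathcal Z$ and $C$ commute with étale base change, and the modules are finitely generated. The existence of $\phi$ and $\psi$ means that $\mathrm{id}$ and $C$ lie in the images of
$$\operatorname{Hom}_A(N,\mathcal Z)\to\operatorname{Hom}_A(N,N)\qquad\text{and}\qquad\operatorname{Hom}_A(F_*N,N)\to\operatorname{Hom}_A(\mathcal Z,N),$$
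respectively. This can be tested on a faithfully flat étale cover. Hence $\phi$ and $\psi$ exist on $U$.

Both displayed maps are maps of graded modules, and $\mathrm{id}$ and $C$ have weight zero. We may therefore replace $\phi$ and $\psi$ by their components of weight zero. Then $\psi\circ\phi=\mathrm{id}$. ∎

## 5. Proof of Theorem B

In this section $\operatorname{char}k=p>0$.

Suppose that a positive power of $L$ is the pullback of $\mathcal O(1)$ under an equivariant morphism $\rho$ to a projective space. Then $\nu(L|_{\overline{Ty}})=\dim T\rho(y)$. For every $T$-stable closed subvariety $V$ this gives
$$c(V)+e_T(V)=\dim V-\dim\rho(V)+c(\rho(V)).\tag{5.1}$$
For semiample $L$, such a $\rho$ exists after normalization. Finite equivariant surjections preserve $c$ and the numbers $e(\overline{Ty})$, so $e_T$ is well defined for every semiample $L$.

**Lemma 5.1.** *Let $A$ be a $\mathbb Q$-graded $k$-algebra generated by finitely many homogeneous elements. Let $I$ be the ideal generated by those of negative degree. For a finitely generated graded module $N$, the degrees occurring in $H^i_I(N)$ are bounded below.*

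*Proof.* We may assume that $A=k[y_1,\dots,y_q,z_1,\dots,z_l]$ is a polynomial ring, with $\deg y_j<0\le\deg z_j$ and $I=(y_1,\dots,y_q)$. The only nonzero local cohomology module of $A$ is $H^q_I(A)$. It is spanned by the monomials $y^{-\alpha}z^\beta$ with $\alpha_j\ge1$ and $\beta_j\ge0$, all of which have nonnegative degree. This settles the case of finite graded free modules.

In general, take a graded exact sequence $0\to N'\to P\to N\to0$ with $P$ finite free. The sequence $H^i_I(P)\to H^i_I(N)\to H^{i+1}_I(N')$ gives the result by descending induction on $i$, starting from the vanishing for $i>q$. ∎

**Proposition 5.2.** *Let $Y$ be a normal projective $T$-variety and $\mathcal K$ a $T$-linearized coherent sheaf. Assume that $\mathcal K(U)$ is a graded direct summand of $F_*\mathcal K(U)$ for every $T$-stable affine open set $U$. Then for semiample $L$,*
$$H^i(Y,\mathcal K\otimes L)=0\qquad\text{for }i>\delta(Y,\emptyset,L).$$

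*Proof.* Linearize $L$. The linearization can be twisted by any character, so it suffices to show that the $T$-invariant part of the cohomology vanishes.

**Step 1: coordinates.** Fix a rational inner product on the character space. Choose a very ample linearized bundle and a basis of eigensections $v_j$, of weights $\lambda_j$. Put $R=\max|\lambda_j|$.

Choose $d>0$ and finitely many eigensections $u_i$ that generate $L^d$, of weights $\mu_i$. After replacing the $u_i$ by a common high power, we may assume that every convex hull of a subset of the $\mu_i$ either contains $0$ or has distance greater than $2R$ from $0$. Put
$$Y^{ss}=\{y\in Y:\ 0\in\operatorname{conv}\{\mu_i:u_i(y)\ne0\}\}.$$

The products $x_\kappa=u_iv_j$, for $\kappa=(i,j)$, embed $Y$ in a projective space. They have weights $\chi_\kappa=\mu_i+\lambda_j$. Let $\beta(y)$ be the point nearest to $0$ in the polytope
$$P(y)=\operatorname{conv}\{\chi_\kappa:x_\kappa(y)\ne0\}=\operatorname{conv}\{\mu_i:u_i(y)\ne0\}+\operatorname{conv}\{\lambda_j:v_j(y)\ne0\}.$$
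The function $\beta$ takes finitely many values, all rational. By our choices, $y\notin Y^{ss}$ if and only if $|\beta(y)|>R$.

**Step 2: the unstable strata.** List the values of norm greater than $R$ as $\beta_1,\dots,\beta_n$, in order of non-increasing norm. Put
$$S_t=\{y:\beta(y)=\beta_t\},\qquad Y_t=Y\setminus(S_1\cup\dots\cup S_t).$$
Under specialization $P(y)$ shrinks, so $\beta(y)$ either stays the same or strictly increases in norm. Hence each $Y_t$ is open and $S_t$ is closed in $Y_{t-1}$. We have $Y_0=Y$ and $Y_n=Y^{ss}$.

Fix $t$ and write $\beta=\beta_t$. Call a set $J$ of indices *admissible* if $(\chi_\kappa,\beta)=|\beta|^2$ for all $\kappa\in J$ and $\beta\in\operatorname{conv}\{\chi_\kappa:\kappa\in J\}$. For admissible $J$, let $U_J$ be the $T$-stable affine open set on which $x_\kappa\neq0$ for all $\kappa\in J$. These sets cover $S_t$. A union of admissible sets is admissible, and $U_J\cap U_{J'}=U_{J\cup J'}$.

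For $y\in U_J$ we have $\beta\in P(y)$. So either $\beta(y)=\beta$ or $|\beta(y)|<|\beta|$. The first case occurs exactly when $(\chi,\beta)\geq|\beta|^2$ for all $\chi\in P(y)$. Therefore $U_J\subset Y_{t-1}$, and
$$S_t\cap U_J=\{y\in U_J:\ x_\kappa(y)=0\text{ whenever }(\chi_\kappa,\beta)<|\beta|^2\}.\tag{5.2}$$

**Step 3: the strata contribute no invariants.** Let $A=\mathcal O(U_J)$, and assign the degree $(m,\beta)$ to elements of weight $m$. Fix $\kappa_0=(i_0,j_0)\in J$.

The algebra $A$ is generated by the elements $x_\kappa/x_{\kappa_0}$, of degree $(\chi_\kappa,\beta)-|\beta|^2$, together with the elements $x_{\kappa_0}/x_\kappa$ for $\kappa\in J$, of degree $0$. By (5.2), $S_t\cap U_J$ is the zero set of the ideal $I$ of Lemma 5.1.

Put $N_l=(\mathcal K\otimes L^l)(U_J)$. The section $u_{i_0}$ trivializes $L^d$ on $U_J$, and its degree is
$$(\mu_{i_0},\beta)=|\beta|^2-(\lambda_{j_0},\beta)\ge|\beta|(|\beta|-R)>0.$$
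So $N_{l+d}$ is $N_l$ with all degrees raised by a fixed positive number. Apply Lemma 5.1 to $N_0,\dots,N_{d-1}$. For $l\gg0$ it follows that all degrees in $H^*_I(N_l)$ are positive. In particular
$$H^*_I(N_l)^T=0\qquad\text{for }l\gg0.$$

By the hypothesis and the projection formula, $N_l$ is a graded direct summand of $F_*N_{pl}$. Local cohomology commutes with $F_*$, and $F_*$ preserves the part of weight zero. So there are injections
$$H^*_I(N_1)^T\hookrightarrow H^*_I(N_p)^T\hookrightarrow H^*_I(N_{p^2})^T\hookrightarrow\cdots,$$
and therefore $H^*_I(N_1)^T=0$.

The family of the $U_J$ is closed under intersection, and taking $T$-invariants is exact. Excision and the Čech spectral sequence thus give $H^*_{S_t}(Y_{t-1},\mathcal K\otimes L)^T=0$. Removing the strata one at a time, we obtain
$$H^*(Y,\mathcal K\otimes L)^T\simeq H^*(Y^{ss},\mathcal K\otimes L)^T.\tag{5.3}$$

**Step 4: the semistable locus.** Let $\rho:Y\to Y'$ be the morphism defined by the $u_i$, onto its image. Then $Y^{ss}=\rho^{-1}(Y'^{ss})$, where $Y'^{ss}$ is the locus on which some invariant monomial of positive degree in the coordinates is nonzero.

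Let $q:Y'^{ss}\to Q$ be the GIT quotient, an affine $T$-invariant morphism. The Leray spectral sequence gives
$$E_2^{i,j}=H^i\bigl(Q,(q_*R^j\rho_*(\mathcal K\otimes L))^T\bigr)\ \Longrightarrow\ H^{i+j}(Y^{ss},\mathcal K\otimes L)^T.$$
The sheaf $R^j\rho_*(\mathcal K\otimes L)$ is supported on the closed $T$-stable set over which the fibres of $\rho$ have dimension at least $j$.

Let $V'$ be a component of that set. Since $q$ is constant on orbits, $\dim q(V'\cap Y'^{ss})\le c(V')$. Some component $V$ of $\rho^{-1}(V')$ maps onto $V'$ and has $\dim V\geq\dim V'+j$. By (5.1),
$$c(V')+j\le c(V)+e_T(V)\le\delta(Y,\emptyset,L).$$
So the sheaf on $Q$ that appears in $E_2^{i,j}$ has support of dimension at most $\delta(Y,\emptyset,L)-j$. Hence $E_2^{i,j}=0$ for $i+j>\delta(Y,\emptyset,L)$. Together with (5.3), this proves the proposition. ∎

*Proof of Theorem B.* We use induction on $\dim Y$. Let $n:Y^\nu\to Y$ be the normalization and $N\subset Y$ the non-normal locus. Put $Z'=n^{-1}(Z\cup N)$. The action of $T$ lifts to $Y^\nu$ and preserves $N$ and $Z'$.

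In a local model the irreducible components are normal toric varieties. There $Y^\nu$ is their disjoint union, and $N$ is the union of their pairwise intersections. Normalization commutes with étale base change. So the pairs $(Y^\nu,Z')$ and $(N,N\cap Z)$ are locally polyhedral.

In a model, each orbit outside $N$ lies in exactly one component. By (4.1), the pullback map $\widetilde\Omega^a_{Y,Z\cup N}\to n_*\widetilde\Omega^a_{Y^\nu,Z'}$ is therefore an isomorphism, and the sequence
$$0\to n_*\widetilde\Omega^a_{Y^\nu,Z'}\to\widetilde\Omega^a_{Y,Z}\to\widetilde\Omega^a_{N,N\cap Z}\to0$$
is exact.

Tensor this sequence with $L$. The right-hand term satisfies the required vanishing by induction. The sheaf $\widetilde\Omega^a_{Y^\nu,Z'}$ is zero on the components lying over $Z$. On every other component, Lemma 4.2 and Proposition 5.2 apply to $n^*L$, with a bound at most $\delta(\overline{Y\setminus Z},\emptyset,L)$. This proves the first assertion.

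For ample $L$ all the numbers $e_T(V)$ vanish, and the bound equals $c(Y,Z)$ by Lemma 2.1. ∎

**Remark 5.3.** Proposition 5.2 also applies to $\mathcal K=\mathcal O_Y$ when $Y$ is normal and $F$-pure: take the weight-zero component of a splitting of $A\to F_*A$. So $H^i(Y,L)=0$ for $i>c(Y)$ and $L$ ample on every normal projective $F$-pure $T$-variety. Theorem A gives the same conclusion for Du Bois singularities over $\mathbb C$.

## 6. Proof of Theorem C

By (4.2) and (4.3), $\widetilde\Omega^a_{Y,Z}$ has a finite filtration with quotients $\mathcal O_V(-\partial V)\otimes\bigwedge^aM_O$. There is one quotient for each orbit $O\subset Y\setminus Z$, with $V=\overline O$. It therefore suffices to show that
$$R^if_*\bigl(L|_V(-\partial V)\bigr)=0\qquad\text{for }i>e(V).$$
This is a relative form of the Batyrev–Borisov theorem, which we prove by the usual weight computation (compare [CLS, §§9.1–9.2]).

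The map $V\to S$ factors through a proper toric morphism to an orbit closure in $S$. We restrict to an affine toric chart of that orbit closure. The fan $\Sigma$ of $V$ then has support $|\Sigma|=\ell^{-1}(\tau)$, where $\ell$ is a linear map and $\tau$ is a strongly convex cone. So $|\Sigma|$ is convex, and its largest linear subspace is $\ker\ell$.

Represent $L|_V$ by an invariant Cartier divisor with support function $\theta$. Our convention is that $x^m$ is a section over the chart $U_\sigma$ if and only if $m\ge\theta$ on $\sigma$. Since $L$ is $f$-nef, $\theta$ is concave [CLS, §§6.1, 6.3]. Therefore
$$C_m=\{u\in|\Sigma|:\ \langle m,u\rangle\le\theta(u)\}$$
is a convex polyhedral cone. The monomial $x^m$ is a section of $L|_V(-\partial V)$ over $U_\sigma$ if and only if $C_m\cap\sigma=\{0\}$.

Cover $V$ by the charts of the maximal cones. The sets $(C_m\cap\sigma)\setminus\{0\}$ then cover $C_m\setminus\{0\}$, and their intersections are convex or empty. The weight-$m$ part of the Čech complex is the cochain complex of the full simplex on the maximal cones, relative to the nerve of this cover. Hence
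$$H^i\bigl(V,L|_V(-\partial V)\bigr)_m\simeq\widetilde H^{i-1}(C_m\setminus\{0\};k),$$
with the convention $\widetilde H^{-1}(\emptyset;k)=k$.

If $C_m$ is not a linear subspace, then $C_m\setminus\{0\}$ is contractible. So the group vanishes unless $C_m$ is a linear subspace of dimension $i$. In that case $C_m\subset\ker\ell$. The convex homogeneous function $m-\theta$ is nonpositive on this subspace, so it is zero there.

The reduced components of a general fibre of $V\to f(V)$ are translates of the complete toric variety with fan $\{\sigma\in\Sigma:\sigma\subset\ker\ell\}$. Let $P$ be the polytope of $L$ on that variety. Then
$$e(V)=\dim\ker\ell-\dim P,\qquad\theta(u)=\min_{w\in P}\langle w,u\rangle\quad\text{for }u\in\ker\ell.$$
Every $u\in C_m$ satisfies $\theta(u)+\theta(-u)=0$, so $u$ is constant on $P$. Thus $i=\dim C_m\le e(V)$, which proves the vanishing.

The surjectivity statement follows from the exact sequence $0\to\widetilde\Omega^a_{Y,Z}\to\widetilde\Omega^a_Y\to\widetilde\Omega^a_Z\to0$. ∎
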